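\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pass}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Elongated cells and the random Delaunay spectrum]{Elongated Poisson-Voronoi cells and the random spectrum of a Delaunay triangulation}
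\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Poisson point process of intensity $n$ in a planar convex body $K$ produces elongated Voronoi cells outside $K$ and long Delaunay edges along its boundary. Above a flat side, the whole population of these cells is governed by a self-similar fragmentation with Beta$(2,2)$ splits. We prove that this population has a macroscopic effect inside $K$. For every $K$, the spectrum of the Delaunay graph Laplacian, multiplied by $n$, converges in distribution. The limit is a constant multiple of the Neumann spectrum if and only if $K$ is strictly convex. Otherwise, for instance in a square, every non-zero limiting eigenvalue is random, and the random walk converges to a Brownian motion with jumps between the ends of the fragments. We also compute the pair-correlation function of the elongated cells, which answers a question of Calka, Demichel and Enriquez.
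\end{abstract}

\subjclass[2020]{Primary 60D05, 60K37; Secondary 60G55, 60J46, 05C50}
\keywords{Poisson-Voronoi tessellation; Delaunay graph; Graph Laplacian; Fragmentation; Dirichlet form; Homogenization}

\maketitle

\section{Introduction}

\noindent Two points of a locally finite subset of $\R^2$ are Delaunay neighbors when their Voronoi cells touch, that is, when they lie on the boundary of an open disk containing no point of the set. For a homogeneous Poisson point process in the whole plane, the Delaunay graph looks Euclidean at large scales. The paper \cite{Rou} shows that its random walk converges to Brownian motion, and related homogenization results are obtained in \cite{FGG,Fag,IM}. In a bounded domain, the Laplacian of a random geometric graph with suitable connection radius has a spectrum which converges to the Neumann spectrum \cite{GTS}. The Delaunay graph is more singular near the boundary, where it has long edges and vertices of unusually large degree \cite{BEY,BDH}.

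\pass Calka, Demichel and Enriquez \cite{CDE} investigate this boundary layer through the Voronoi tessellation of a Poisson process in the lower half-plane. They follow the two sides of one cell of large height $\la$, show that each is asymptotically driven by Beta$(2,2)$ and exponential variables, and deduce the limit shape of the cell. They then ask for a description of the whole population of high cells, and in particular for the pair-correlation function of the section of the Voronoi skeleton at height $\la$.

\pass We give this description and use it to obtain the scaling limit of the Delaunay Laplacian in an arbitrary planar convex body. The reason why the boundary matters is the following. Along a flat side there are about $1/\ell$ edges with length of order $\ell$, up to the macroscopic scale. A few long edges thus give a smooth function an energy of order one, which is also the order of the energy of the entire bulk. The contribution of these edges does not average out.

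\pass Let $K\subset\R^2$ be a convex body of area $1$ and let $\cP_n$ be a Poisson point process of intensity $n$ in $K$. For $u,u':\cP_n\to\R$ we set
\[
\cE_n(u)=\sum_{\{x,x'\}}(u(x)-u(x'))^2,\qquad \langle u,u'\rangle_n=\frac1n\sum_{x\in\cP_n}u(x)u'(x),
\]
where the first sum runs over the Delaunay edges of $\cP_n$. Let $L_n$ be the graph Laplacian and let $0=\Lambda_0^{(n)}\le\Lambda_1^{(n)}\le\cdots$ be the eigenvalues of $nL_n$, that is, of the form $\cE_n$ with respect to $\langle\cdot,\cdot\rangle_n$. Let $X^{(n)}$ be the random walk which crosses each edge at rate $n$, started from a uniform vertex.

\pass\textbf{Description of the limiting form $\cE$.}

\noindent The limit is built on a random family $\cI$ of intervals of $\partial K$. By a \textit{segment} we mean a maximal non-degenerate line segment contained in $\partial K$. There are at most countably many segments, and they are treated independently.

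\pass\textbf{1. The initial intervals.} Identify a segment $S$ with $[0,L]$ and let $\Xi_S$ be a Poisson point process of intensity $1$ in $(0,L)\times(0,\infty)$. The edges of the lower boundary of its convex hull project onto a partition of $(0,L)$ which accumulates only at $0$ and $L$. These are the intervals of generation $0$.

\pass\textbf{2. Recursive splitting.} Each interval $[a,b]$ of generation $k$ is cut at $a+\beta(b-a)$ into two \textit{children} of generation $k+1$. The variables $\beta$ are independent with the Beta$(2,2)$ density $6t(1-t)$. We denote by $\cI$ the set of the intervals of all generations in all segments.

\pass\textbf{3. The energy.} For a Lipschitz function $f$ on $K$, we set
\begin{equation}\label{eq:form}
\cE(f)=\sigma^2\int_K|\nabla f|^2+\sum_{[a,b]\in\cI}(f(b)-f(a))^2 .
\end{equation}
Here $\sigma^2\in(0,\infty)$ is the effective conductivity of the Poisson-Delaunay graph of the whole plane, defined at \eqref{eq:sigma}. We show in Section \ref{sec:form} that $\cE$ is almost surely finite and closable in $L^2(K)$. Its closure is a regular Dirichlet form whose domain is contained in $H^1(K)$. It therefore has a discrete spectrum $0=\Lambda_0<\Lambda_1\le\cdots$ and an associated Markov process $X$, see \cite{FOT}, which we start from the uniform distribution. The first term of \eqref{eq:form} is the energy of a reflecting Brownian motion. The second one produces jumps between the two ends of each interval.

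\pass Let $0=\mu_0<\mu_1\le\cdots$ be the eigenvalues of the Neumann Laplacian of $K$. Our main result is the following.

\begin{theo}\label{theo:main} Let $K$ be any planar convex body of area $1$.

\pass $(i)$ \textbf{Limit of the spectrum.} When $n\to\infty$, the sequence $(\Lambda_k^{(n)})_{k\ge0}$ converges to $(\Lambda_k)_{k\ge0}$ in the sense of finite-dimensional distributions.

\pass $(ii)$ \textbf{Limit of the random walk.} For all times $0\le t_1<\cdots<t_m$ and continuous functions $F_1,\ldots,F_m$ on $K$, jointly with $(i)$,
\[
\E\Big[\prod_{i=1}^mF_i(X^{(n)}_{t_i})\,\Big|\,\cP_n\Big]\overset{(d)}{\longrightarrow}\E\Big[\prod_{i=1}^mF_i(X_{t_i})\,\Big|\,\cI\Big].
\]

\pass $(iii)$ \textbf{A dichotomy.} If $K$ is strictly convex, then $\Lambda_k=\sigma^2\mu_k$ for all $k$. Otherwise, for every $k\ge1$ and $\gamma>0$,
\[
\P[\Lambda_k>\sigma^2\mu_k]=1\quad\text{and}\quad\P[\Lambda_k<\sigma^2\mu_k+\gamma]>0 .
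\]
In particular, $\Lambda_k$ is not deterministic.
\end{theo}

\noindent The same splitting mechanism answers the question of \cite{CDE}. Consider the Voronoi tessellation of a Poisson process of intensity $1$ in the lower half-plane. Take the nuclei whose cells meet the horizontal line at height $\la/s$ and multiply their abscissae by $\la^{-1/3}$. This cuts $\R$ into a partition $\Pi_s^{(\la)}$. Let $\mathcal S^{(\la)}$ be the section of the Voronoi skeleton by the line at height $\la$, also multiplied by $\la^{-1/3}$.

\begin{theo}\label{theo:population} Let $\la\to\infty$.

\pass $(i)$ \textbf{The population of high cells.} The finite-dimensional distributions of $(\Pi_s^{(\la)})_{s>0}$ converge to those of a translation invariant fragmentation $(\Pi_s)_{s>0}$ of $\R$. Its intervals evolve independently, and an interval of length $\ell$ splits at rate $\ell^3/12$ at a $\mathrm{Beta}(2,2)$ position.

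\pass $(ii)$ \textbf{Pair correlation.} The intensity of $\mathcal S^{(\la)}$ tends to $\varrho=(\frac23)^{1/3}\Gamma(\frac53)$. Its pair-correlation function at distance $D>0$ tends to $\varrho_2(D)/\varrho^2$, where
\begin{equation}\label{eq:pair}
\varrho_2(D)=\iint_{\substack{r_1,r_2>0\\|r_1-r_2|<D}}\Big(\frac{A_1^3A_2^3}{36}+\frac{A_1^2A_2^2}{4D}\ind_{\{r_1+r_2>D\}}\Big)e^{-U}r_1r_2\dd r_1\dd r_2,
\end{equation}
\[
A_i=\min\Big(2r_i,\frac{(D+r_i)^2-r_{3-i}^2}{2D}\Big),\qquad U=\sum_{i=1}^2\Big(\frac{r_iA_i^2}2-\frac{A_i^3}6\Big).
\]
Moreover, $\varrho_2(D)=\varrho^2+O(e^{-cD^3})$ for some $c>0$ when $D\to\infty$.
\end{theo}

\noindent Several ingredients have earlier sources. The Beta$(2,2)$ law along one branch comes from \cite{CDE}, and the Markovian exploration of a Poisson hull goes back to \cite{Gro}. Interval splitting at a rate given by a power of the length is studied in \cite{BD}. Sections of Poisson-Voronoi tessellations are identified as Laguerre tessellations in \cite{GKT}. The limit model of Theorem \ref{theo:population} is the inviscid Burgers equation with Poisson initial data. Its multi-point statistics are computed in \cite{BG,Val} by the void-probability method that we use for \eqref{eq:pair}, see also \cite{MSW}. For Brownian and white noise data, time-reversed shocks are described as fragmentations in \cite{Ber,Gir}. Our treatment of the bulk is the classical corrector method, see \cite{Fag}, and we pass from energies to eigenvalues by a variational argument, as in \cite{GTS}.

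\pass To our knowledge, Theorem \ref{theo:main} and the form \eqref{eq:form} are new. The main difficulty is that the natural lower and upper bounds for $\cE_n$ involve two domains which could differ. Such gaps do occur for degenerate energies \cite{Zhi}, and $\cI$ contains arbitrarily unbalanced splits at all scales. We close the gap by approximating a function with its conditional expectations along the fragmentation. The proof is specific to the plane, and it does not give the value of $\sigma$ or an explicit law for $\Lambda_k$.

\pass\textbf{Outline of the paper.} Section \ref{sec:frag} constructs the fragmentation, relates it to the long Delaunay edges and ends with the strategy of proof. Section \ref{sec:form} identifies the domain of $\cE$ and is the core of the argument. Section \ref{sec:conv} establishes the convergence of the energies. Both theorems are proved in Section \ref{sec:proofs}. Throughout, $c$ and $C$ are positive constants which depend at most on $K$.

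\section{A Markovian fragmentation of intervals}\label{sec:frag}

\subsection{Empty parabolas}\label{sec:parabolas}

\pass Let $O$ be either $(0,L)$ or $\R$, and let $\Xi$ be a Poisson process of intensity $1$ on $O\times(0,\infty)$, with points denoted by $(v,h)$. The time $s$ ranges over $[0,\infty)$ in the first case and over $(0,\infty)$ in the second one.

An \textit{$s$-parabola} is the graph of a function $\alpha+\alpha'v-sv^2/2$. It is \textit{empty} if no point of $\Xi$ lies strictly below it. Two points of $\Xi$ form an \textit{edge at time $s$} if they lie on an empty $s$-parabola. We identify an edge with the interval between the two abscissae. Almost surely, the abscissae are distinct, no three points are aligned, no four lie on a parabola, and only finitely many lie below any $s$-parabola.

Let $\Phi_s$ be the supremum of the empty $s$-parabolas. Then $\Phi_s(v)+sv^2/2$ is the greatest convex minorant of the points $(v,h+sv^2/2)$. It is piecewise affine, and its breakpoints define a locally finite partition $\Pi_s$ of $O$. For fixed $s$, the intervals of $\Pi_s$ are almost surely the edges at time $s$.

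\begin{prop}\label{prop:frag}
Fix a time $s_0$. Conditional on $\Phi_{s_0}$, the intervals of $(\Pi_s)_{s\ge s_0}$ evolve independently. An interval $[a,b]$ waits for an exponential time of rate $(b-a)^3/12$ and is then cut at $a+\beta(b-a)$, where $\beta$ is an independent $\mathrm{Beta}(2,2)$ variable.
\end{prop}

\begin{proof}
Let $\Xi'$ be the set of points strictly above $\Phi_{s_0}$. An added point belongs to $\Xi'$ in the enlarged configuration if and only if it is strictly above the original $\Phi_{s_0}$, and in that case $\Phi_{s_0}$ is unchanged. The Mecke equation thus gives, for measurable $F\ge0$,
\[
\E\sum_{z\in\Xi'}F(z,\Xi'\setminus\{z\},\Phi_{s_0})=\E\int_{\{h>\Phi_{s_0}(v)\}}F(z,\Xi',\Phi_{s_0})\dd z .
\]
This identity characterizes the Poisson process \cite[Theorem 4.1]{LP}. Hence, conditional on $\Phi_{s_0}$, the process $\Xi'$ is Poisson of intensity $1$ above $\Phi_{s_0}$.

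Let $[a,b]\in\Pi_{s_0}$ and let $P$ be its empty $s_0$-parabola. The $s$-parabola through the same two points is
\[
P_s(v)=P(v)+\tfrac12(s-s_0)(v-a)(b-v).
\]
Outside $[a,b]$ it decreases with $s$. It therefore remains empty until it hits a point with abscissa in $(a,b)$. In the coordinates $(v,s)$ given by $h=P_s(v)$, the points above $(a,b)$ have intensity $\frac12(v-a)(b-v)\dd v\dd s$. The first hit thus occurs at rate $(b-a)^3/12$ and at a Beta$(2,2)$ position. At that time the two sub-intervals are edges. By the strong Markov property in the variable $s$, the points above the current parabola are again Poisson, so the argument can be repeated. Disjoint intervals use disjoint regions of the plane, which gives the independence.
\end{proof}

\noindent We apply Proposition \ref{prop:frag} to each $\Xi_S$ with $s_0=0$. From now on, $\cI$ is realized as the set of all edges of the processes $\Xi_S$. When $I\in\cI$ splits, three points lie on an empty parabola with $s>0$. We denote by $T_I$ the triangle that they span. Its lower side corresponds to $I$ and its two upper sides to the children of $I$.

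For a function $\phi$ defined on the ends of the intervals, we write
\[
\Delta_{[a,b]}\phi=\phi(b)-\phi(a),\qquad\cJ(\phi)=\sum_{I\in\cI}(\Delta_I\phi)^2,
\]
and $\cJ_S(\phi)$ for the part of this sum coming from a segment $S$.

\begin{lem}\label{lem:moments}
For every deterministic Borel function $G$ on a segment $S$,
\begin{equation}\label{eq:meanJ}
\E\,\cJ_S(G)\le2\iint_{S\times S}\frac{(G(b)-G(a))^2}{(b-a)^2}\dd a\dd b .
\end{equation}
In particular $\E\sum_{I\subset S}|I|^2\le2|S|^2$, and $\sum_{I\in\cI}|I|^2<\infty$ almost surely. Moreover, conditional on the generations up to that of $I$, the variable $\sum_{J\in\cI,J\subset I}|J|^2$ has mean $\frac52|I|^2$.
\end{lem}

\begin{proof}
If $(a,h)$ and $(b,h')$ form an edge, the trapezoid under their chord is empty. This has probability $e^{-(b-a)(h+h')/2}$, whose integral in $(h,h')$ is $4/(b-a)^2$. The Mecke equation gives \eqref{eq:meanJ}. The last assertion follows from $\E[\beta^2+(1-\beta)^2]=\frac35$.
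\end{proof}

\subsection{The long Delaunay edges}

\pass We now return to $\cP_n$. Let $\delta(p)=\dist(p,\partial K)$, which is a concave function on $K$. For a Delaunay edge $e$ with length $|e|$ and midpoint $m_e$, we set
\[
R_n(t)=\sum_{|e|\le t,\ \delta(m_e)\le t}|e|^2,\qquad M_n(t)=\max_{|e|>t}\,n\delta(m_e),
\]
with $\max\emptyset=0$.

\begin{lem}\label{lem:edges}
For every $t>0$, we have $\E R_n(t)\le Ct$ and the sequence $\{M_n(t)\}_n$ is tight.
\end{lem}

\begin{proof}
Add two points $x,x'\in K$ to $\cP_n$, at distance $\ell$ and with midpoint $m$. A disk through $x$ and $x'$ contains one of the two half-disks with diameter $[x,x']$. Each half-disk contains a triangle with base $[x,x']$ and height $\min(\delta(m),\ell/2)$ which lies in $K$. So $\{x,x'\}$ is an edge with probability at most
\begin{equation}\label{eq:edgeproba}
2e^{-n\ell^2/4}+2e^{-n\ell\delta(m)/2},\qquad\text{where }\ \delta(m)\ge\tfrac12(\delta(x)+\delta(x')).
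\end{equation}
The level lines of $\delta$ bound convex sets. Their length is at most $C$, and their length inside a disk $B$ of radius $r$ is at most $2\pi r$. By the coarea formula, $|\{\delta\le t\}|\le Ct$ and
\[
\int_Ke^{-\theta\delta}\le\frac C\theta,\qquad\int_{K\cap B}e^{-\theta\delta}\le\frac{2\pi r}\theta\qquad(\theta>0).
\]
We apply the Mecke equation. The first term of \eqref{eq:edgeproba} contributes at most $Cn^2t\int_0^\infty\ell^3e^{-n\ell^2/4}\dd\ell\le Ct$ to $\E R_n(t)$. The contribution of the second term, for $r/2<\ell\le r$, is at most
\[
Cn^2r^2\cdot\frac1{nr}\cdot\frac r{nr}=Cr .
\]
Summing over $r=t,t/2,t/4,\ldots$ proves the first assertion. In the same way, the mean number of edges with $\ell>t$ and $\delta(m)>H/n$ is at most $Cn^2e^{-nt^2/4}+Ct^{-2}e^{-tH/4}$. This proves the second one.
\end{proof}

\noindent For each segment $S$, choose orthonormal coordinates $(v,y)$ in which $S=[0,L]\times\{0\}$ and $K\subset\{y\ge0\}$. Set
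\[
\Xi_{S,n}=\{(v,ny):(v,y)\in\cP_n\}.
\]
The set $K\cap\{y\le H/n\}$ converges to $S$, and after stretching it converges in measure to $[0,L]\times[0,H]$. Two such sets attached to different segments overlap in area $o(1/n)$. Consequently, the processes $\Xi_{S,n}$ converge jointly in distribution to the independent processes $\Xi_S$, for the vague topology on $\R\times[0,\infty)$.

When this convergence holds pathwise, each point $z\in\Xi_S$ is the limit of a stretched point $z^{(n)}\in\cP_n$. We then write $I^{(n)}$ and $T_I^{(n)}$ for the pair and the triple of points of $\cP_n$ associated with $I$ and $T_I$.

\begin{prop}\label{prop:long}
Suppose that $\Xi_{S,n}\to\Xi_S$ for all $S$, that the limits have the almost sure properties above, and that $\sup_nM_n(t)<\infty$ for all $t>0$.

\noindent$(i)$ For each $I\in\cI$, the triangle $T_I^{(n)}$ is a Delaunay triangle for $n$ large enough.

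\noindent$(ii)$ For each $t>0$ and $n$ large enough, every Delaunay edge longer than $t$ is of the form $I^{(n)}$, where $I$ is one of the finitely many intervals with $|I|\ge t$.
\end{prop}

\begin{proof}
$(i)$ Put $h=ny$. There are coefficients $(\alpha_n,\alpha_n',s_n)$ such that the three points lie on the curve
\[
h=\alpha_n+\alpha_n'v-\tfrac12s_n(v^2+n^{-2}h^2).
\]
They solve a linear system, and they converge to the coefficients of the empty parabola through the vertices of $T_I$. In particular $s_n>0$ for large $n$, and the circumdisk is the region where $h$ is smaller than the right-hand side. Since $v$ is bounded on $K$, the points of $K$ in this disk have bounded $h$. Only finitely many points of $\Xi_S$ are thus concerned, and apart from the three vertices they are strictly above the limit parabola. So the disk is eventually empty.

$(ii)$ It is enough to show that any sequence of edges $e_n$ with $|e_n|>t$ has a subsequence of the form $I^{(n)}$. We may assume that the ends of $e_n$ converge. Since $\delta(m_{e_n})=O(1/n)$, the limit chord has its midpoint on $\partial K$. It is therefore contained in a segment $S$. Near this midpoint $\delta=y$, so the heights $h$ of both ends are bounded. After a further extraction, the stretched ends $(a_n,h_n)$ and $(b_n,h_n')$ converge to two points $(a,h_a)$ and $(b,h_b)$ of $\Xi_S$, with $a<b$.

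Let $\ell_n$ be the affine function whose graph joins the stretched ends. An empty disk through them can be written as
\[
s_n\big[(v-a_n)(b_n-v)-n^{-2}(h-h_n)(h-h_n')\big]+\tau_n(\ell_n(v)-h)>0,
\]
with $s_n>0$ and $s_n^2+\tau_n^2=1$. Passing to a limit, we obtain $s(v-a)(b-v)+\tau(\ell(v)-h)\le0$ for all $(v,h)\in\Xi_S$, where $s\ge0$ and $s^2+\tau^2=1$. There are points with $a<v<b$ and $h>\ell(v)$, which forces $\tau>0$. Hence $[a,b]$ is an edge at time $2s/\tau$.
\end{proof}

\subsection{How do the intervals determine the spectrum?}

\pass The proof of Theorem \ref{theo:main} rests on three facts.
\begin{itemize}
\item A sequence of functions with bounded discrete energy has a limit $f$ in the bulk and a limit $\phi$ at the ends of the long edges. The boundary values of $\phi$ coincide with the trace of $f$, in which case we call $f$ \textit{admissible}. This gives a lower bound for $\cE_n$, see Proposition \ref{prop:lower}.
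\item Every smooth function can be approximated by discrete functions with nearly the energy \eqref{eq:form}. This gives an upper bound, see Proposition \ref{prop:upper}.
\item Smooth functions are dense among admissible functions, see Proposition \ref{prop:density}. The two bounds thus match, and the min-max principle applies.
\end{itemize}

\section{The domain of the limiting form}\label{sec:form}

\subsection{Admissible functions}

\pass For a point $v$ inside a segment which is not an end of an interval, let $[a_k(v),b_k(v)]$ be the interval of generation $k$ containing $v$. If $J$ is a right child, we denote by $J^-$ its left sibling. Suppose that $\cJ(\phi)<\infty$. For $I=[a,b]\in\cI$ and almost every $v\in I$, the sequence $\phi(a_k(v))$ converges to
\begin{equation}\label{eq:star}
\phi^*(v)=\phi(a)+\sum_{J\subsetneq I}\ind_J(v)\,\Delta_{J^-}\phi,
\end{equation}
where the sum runs over right children. Indeed, the series converges absolutely in $L^1(I)$ by the Cauchy-Schwarz inequality and Lemma \ref{lem:moments}. The sequence $\phi(b_k(v))$ has the same limit because the increments of $\phi$ are square summable.

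We say that $f\in H^1(K)$ is \textit{admissible} if there exists $\phi$ with $\cJ(\phi)<\infty$ and $\phi^*=\tr f$ almost everywhere on each segment. We denote by $\cA$ the set of these functions. A Lipschitz function is admissible with $\phi=f$.

\begin{lem}\label{lem:closed}
Almost surely, $\phi$ is determined by $f$ for every $f\in\cA$. With
\[
\cE(f)=\sigma^2\int_K|\nabla f|^2+\cJ(\phi),
\]
the space $\cA$ is a Hilbert space for the norm $(\cE(f)+\|f\|_2^2)^{1/2}$. Truncation at levels $\pm M$ preserves $\cA$ and does not increase $\cE$.
\end{lem}

\begin{proof}
Averaging \eqref{eq:star} over $I=[a,b]$ gives
\begin{equation}\label{eq:avg}
\phi(a)=\frac1{|I|}\int_I\tr f-\sum_{J\subsetneq I}\frac{|J|}{|I|}\Delta_{J^-}\phi .
\end{equation}
If $f=0$, then $\phi(a)^2\le Z_I\sum_{J\subset I}(\Delta_J\phi)^2$, where $Z_I=\sum_{J\subset I}|J|^2/|I|^2$. We apply this to the successive left children $I_j$ starting at $a$. The sum of squared increments tends to $0$. By Lemma \ref{lem:moments} and Fatou's lemma, $\liminf_jZ_{I_j}<\infty$ almost surely, simultaneously for the countably many $a$. Thus $\phi=0$.

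By \eqref{eq:avg}, each $\phi(a)$ is a continuous linear function of $(f,(\Delta_I\phi)_I)\in H^1(K)\times\ell^2(\cI)$. The identity \eqref{eq:star} passes to the limit in $L^1(I)$. So $\cA$ is identified with a closed subspace of this product. For the last assertion, truncate $f$ and $\phi$ simultaneously.
\end{proof}

\noindent In particular, \eqref{eq:form} is closable. By weak compactness, we also get the following fact.

\pass $(\ast)$ \textit{If $f_j\to f$ in $L^2(K)$ and $\sup_j\cE(f_j)<\infty$, then $f$ belongs to every closed subspace of $\cA$ containing all the $f_j$, and $\cE(f)\le\liminf_j\cE(f_j)$.}

\subsection{A Hardy inequality in the mean}

\pass Unbalanced splits are an obstacle to a pathwise Hardy inequality at the end of an interval. The next lemma shows that the inequality holds once we take an expectation, whatever the dependence between the function and the splits.

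\begin{lem}\label{lem:hardy}
Run the recursive splitting from the single interval $[0,1]$. For every random function $\phi$ on the ends of its intervals such that $\E\cJ(\phi)<\infty$,
\[
\int_0^1\big(\E|\phi^*(v)-\phi(0)|\big)^2\,\frac{\dd v}v\le C\,\E\cJ(\phi),
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
For a right child $J=[a,b]$, set $\theta(J)=\int_Jv^{-1}\dd v\le|J|/a$. Let $N(v)=\E\sum_{J\ni v}\theta(J)$, the sum being over right children. By \eqref{eq:star} and the Cauchy-Schwarz inequality,
\[
\big(\E|\phi^*(v)-\phi(0)|\big)^2\le N(v)\;\E\sum_{J\ni v}\frac{(\Delta_{J^-}\phi)^2}{\theta(J)} .
\]
The integral of the last expectation against $\dd v/v$ is at most $\E\cJ(\phi)$. It remains to bound $N(v)$ uniformly in $v$.

Let $[0,b_j]$ be the leftmost interval of generation $j$, so that $b_0=1$ and $b_{j+1}=\beta_{j+1}b_j$. The first right child containing $v$ is $[b_{j+1},b_j]$, where $b_{j+1}<v<b_j$. At each later step, the mean length of the interval containing $v$ is multiplied by at most $\E\max(\beta,1-\beta)=\frac{11}{16}$, and its left end does not decrease. Since $\E[\beta^{-1};\beta<x]\le6x$, we obtain
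\[
N(v)\le\frac{16}5\sum_{j\ge0}\E\big[\beta_{j+1}^{-1};\,b_{j+1}<v<b_j\big]\le\frac{96}5\sum_{j\ge0}\E\Big[\frac v{b_j};\,b_j>v\Big].
\]
The sequence $\{-\log b_j\}_j$ is a renewal process, so its mean number of points in a unit interval is uniformly bounded. The last sum is thus at most $C\sum_{i\ge0}e^{-i}$.
\end{proof}

\noindent The inequality is invariant under scaling, and by symmetry it also holds at the right end.

\subsection{Density of smooth functions}

\pass Let $d$ be the arclength distance on $\partial K$. For a function $g$ on $\partial K$, we write
\[
[g]^2=\iint_{\partial K\times\partial K}\frac{(g(v)-g(v'))^2}{d(v,v')^2}\dd v\dd v'
\]
for the seminorm of $H^{1/2}(\partial K)$. We use the classical trace theorem for Lipschitz domains. The trace is bounded from $H^1(K)$ to $H^{1/2}(\partial K)$ and its kernel is $H^1_0(K)$. It has a bounded right inverse $\mathsf E$ which maps Lipschitz functions to Lipschitz functions. One obtains $\mathsf E$ by mapping $K$ radially onto a disk and mollifying at a scale equal to the distance to the boundary.

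\begin{prop}\label{prop:density}
Almost surely, the restrictions to $K$ of the functions of $C^\infty(\R^2)$ are dense in $\cA$.
\end{prop}

\begin{proof}
Let $\cD$ be their closure. It contains $H_0^1(K)$. It also contains the Lipschitz functions, by mollification and dominated convergence, since $\sum_I|I|^2<\infty$.

\pass\textit{Step 1. Reduction to one random function.} Enumerate $\cI$ measurably. By \eqref{eq:star} and \eqref{eq:avg}, the subspace $\cA$ of $H^1(K)\times\ell^2$ is defined by countably many continuous linear equations whose coefficients are measurable functions of $\cI$. The orthogonal projections onto $\cA$ of a fixed dense sequence are therefore measurable. They are dense in $\cA$ and have bounded norms. By $(\ast)$, it suffices to treat their truncations. We thus fix an $\cI$-measurable $f\in\cA$ such that $|f|$, $|\phi|$ and $\cE(f)$ are bounded by a constant $M$, and we show that $f\in\cD$ almost surely. Let $g=\tr f$. In this proof, the constants $C$ may depend on $M$.

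\pass\textit{Step 2. Conditioning and interpolation.} Enumerate the segments as $S_1,S_2,\ldots$ Let $\cF_k$ be generated by the intervals of generations $0,\ldots,k$ in $S_1,\ldots,S_k$. We call \textit{leaves} those of generation $k$. Set $g_k=\E[g\,|\,\cF_k]$, and $\phi_k(a)=\E[\phi(a)\,|\,\cF_k]$ for each end $a$ of a leaf. Let $\tilde g_k$ be the affine interpolation of $\phi_k$ on each leaf, extended by $g_k$ outside $S_1\cup\cdots\cup S_k$. Put $\psi=g_k-\tilde g_k$.

Conditional on $\cF_k$, the splitting starts afresh in each leaf $I=[a,b]$. Lemma \ref{lem:hardy} gives
\[
\int_I\frac{(g_k(v)-\phi_k(a))^2}{v-a}\dd v+\int_I\frac{(g_k(v)-\phi_k(b))^2}{b-v}\dd v\le C\,\E\Big[\sum_{J\subset I}(\Delta_J\phi)^2\,\Big|\,\cF_k\Big].
\]
By Jensen's inequality, $(\Delta_I\phi_k)^2\le\E[(\Delta_I\phi)^2|\cF_k]$ and $\E[g_k]^2\le\E[g]^2\le C$, where $\E[g]^2$ denotes the mean of the squared seminorm. Summing over the leaves, we deduce that
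\[
\Theta_k=\sum_{I\text{ leaf}}\int_I\frac{\psi(v)^2}{\dist(v,\partial I)}\dd v\qquad\text{satisfies}\qquad\E\,\Theta_k\le C .
\]
In the double integral $[\psi]^2$, we separate the pairs which lie in the same leaf from the others. For the latter we use $(\psi(v)-\psi(v'))^2\le2\psi(v)^2+2\psi(v')^2$. This gives
\[
[\psi]^2\le2[g_k]^2+2\sum_{I\text{ leaf}}(\Delta_I\phi_k)^2+8\Theta_k .
\]
Hence the mean of $[\tilde g_k]^2$ is at most $C$.

We next bound the jump energy of $\tilde g_k$. The intervals of generation at most $k$ are handled by Jensen's inequality. By Lemma \ref{lem:moments}, the strict descendants of a leaf $I$ contribute $\frac32(\Delta_I\phi_k)^2$ in conditional mean. Therefore
\begin{equation}\label{eq:Jtilde}
\E\sum_{j\le k}\cJ_{S_j}(\tilde g_k)\le C .
\end{equation}
Finally, $\|\psi\|_{L^2}^2\le\Theta_k\max_{I\text{ leaf}}|I|$, and this maximum tends to $0$ almost surely. Together with the martingale convergence theorem, this shows that $\tilde g_k\to g$ in $L^2(\partial K)$ in probability.

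\pass\textit{Step 3. A Lipschitz modification.} A logarithmic cutoff provides a deterministic Lipschitz function $\zeta:\partial K\to[0,1]$ which vanishes near the ends of $S_1,\ldots,S_k$ and satisfies $[\zeta]\le1$ and $\|1-\zeta\|_{L^2}\le1/k$. We have $[\zeta\tilde g_k]\le[\tilde g_k]+M$.

On $S_1\cup\cdots\cup S_k$ the function $\zeta\tilde g_k$ is Lipschitz, since only finitely many leaves meet the support of $\zeta$. The remaining part of $\zeta\tilde g_k$ is supported at a positive deterministic distance from these segments. We mollify this part at a deterministic scale, so small that the result still vanishes on $S_1,\ldots,S_k$ and that the squared $H^{1/2}$ norm of the change has mean at most $1/k$. We obtain an $\cF_k$-measurable Lipschitz function $G_k$. The mean of $[G_k]^2$ is at most $C$, and $G_k\to g$ in $L^2(\partial K)$ in probability.

For $j\le k$, we have $\cJ_{S_j}(G_k)\le2\cJ_{S_j}(\tilde g_k)+2M^2\cJ_{S_j}(\zeta)$. The sum of these terms is controlled by \eqref{eq:Jtilde} and \eqref{eq:meanJ}. For $j>k$, the intervals of $S_j$ are independent of $G_k$, so \eqref{eq:meanJ} applies conditional on $\cF_k$. Altogether,
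\[
\sup_k\E\big([G_k]^2+\cJ(G_k)\big)<\infty .
\]

\pass\textit{Step 4. Conclusion.} Along a subsequence, $G_k\to g$ in $L^2(\partial K)$ almost surely. By Fatou's lemma, $[G_k]^2+\cJ(G_k)$ is almost surely bounded along a further, random, subsequence. The Lipschitz functions $\mathsf EG_k$ then have bounded energy. They converge to $\mathsf Eg$ weakly in $H^1(K)$, hence in $L^2(K)$. By $(\ast)$, $\mathsf Eg\in\cD$. Since $f-\mathsf Eg\in H_0^1(K)$, we conclude that $f\in\cD$.
\end{proof}

\noindent Thus $(\cE,\cA)$ is the closure of \eqref{eq:form}. It is Markovian and its core is uniformly dense in $C(K)$, so it is a regular Dirichlet form.

\section{Convergence of the discrete energies}\label{sec:conv}

\subsection{The bulk and an almost sure framework}\label{sec:framework}

\pass Let $\cP$ be a Poisson process of intensity $1$ in $\R^2$. Under the Palm expectation $\E^0$, the configuration $\omega$ is $\cP\cup\{0\}$, and $w\sim0$ ranges over the Delaunay neighbors of the origin. The variables $\sum_{w\sim0}|w|^p$, $p\ge0$, are integrable, and the perimeter of the cell of $0$ is square integrable.

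Consider the Hilbert space of the functions $\Psi(\omega,w)$ such that $\Psi(\omega-w,-w)=-\Psi(\omega,w)$, with the norm $\|\Psi\|^2=\frac12\E^0\sum_{w\sim0}\Psi^2$. For bounded measurable $\chi$, set $\nabla\chi(\omega,w)=\chi(\omega-w)-\chi(\omega)$. The effective conductivity is
\begin{equation}\label{eq:sigma}
\sigma^2=\inf_\chi\|w_1+\nabla\chi\|^2 .
\end{equation}
By the Mecke equation, $\langle\Psi,\nabla\chi\rangle=-\E^0[\chi\sum_{w\sim0}\Psi]$. Let $\Psi_i$ be the projection of the coordinate $w_i$ onto the orthogonal complement of the gradients. Using rotation invariance, we get
\begin{equation}\label{eq:corrector}
\sum_{w\sim0}\Psi_i=0\ \text{ a.s.},\qquad\langle\Psi_i,w_j\rangle=\langle\Psi_i,\Psi_j\rangle=\sigma^2\ind_{\{i=j\}} .
\end{equation}
To see that $\sigma>0$, let $l(w)$ be the length of the Voronoi edge dual to $\{0,w\}$. The field $l(w)w_1/|w|$ sums to zero around the origin, so it is orthogonal to the gradients. Its scalar product with $w_1$ is positive, hence $\Psi_1\ne0$. For each integer $j\ge1$, we fix bounded functions $\chi^{(j)}=(\chi_1^{(j)},\chi_2^{(j)})$ with $\|w_i+\nabla\chi_i^{(j)}-\Psi_i\|\le1/j$.

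We realize $\cP_n$ as $K\cap n^{-1/2}\cP$ and write $\omega_x=\cP-\sqrt n\,x$. By the mean ergodic theorem, for every $\E^0$-integrable $Y$,
\begin{equation}\label{eq:ergodic}
\frac1n\sum_{x\in\cP_n}F(x)Y(\omega_x)\longrightarrow\E^0[Y]\int_KF\qquad\text{for all }F\in C(K),
\end{equation}
in the sense of weak convergence of measures, in probability. We need this only for countably many $Y$. These are $Y=1$, the sums $\sum_{w\sim0}AB$ with $A,B$ among $1$, $w_i$, $\Psi_i$, $\nabla\chi_i^{(j)}$ and their absolute values, and the associated variables $|Y|\ind_{\{|Y|>m\}}$ for integers $m$.

\pass We also need to control the parts of the Voronoi cells which lie in $K$. Let $C_x$ be the cell of $x\in\cP_n$ and let $\rho_x=\max\{|p-x|:p\in C_x\cap K\}$. For $0<r<1$, let $\cQ(r)$ be the partition of $K$ into the Voronoi cells of a fixed maximal $r$-separated subset of $K$. Its pieces are convex, with diameter at most $2r$ and area at least $cr^2$. Set $r_n=n^{-2/5}$.

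\begin{lem}\label{lem:cells}
We have $\E[n\sum_x\rho_x^4]\le C$. The event $\Omega_n$ on which $\max_x\rho_x\le r_n$ and
\[
\big|\#(\cP_n\cap Q)-n|Q|\big|\le n^{-1/20}\,n|Q|\qquad\text{for all }Q\in\cQ(r_n)
\]
has probability tending to $1$. On $\Omega_n$, a disk of radius $r\ge r_n$ contains at most $Cnr^2$ points of $\cP_n$. Moreover, an empty disk whose closure contains a point $p\in K$ with $\delta(p)>2r_n$ has radius at most $r_n$.
\end{lem}

\begin{proof}
If $\rho_x>r$, some point of $K$ at distance $r$ from $x$ is the center of an empty disk of radius $r$. So one of a bounded number of fixed disks of radius $r/2$ centered in $K$ is empty. For a point $x$ added to $\cP_n$, this has probability at most $Ce^{-cnr^2}$. The Mecke equation gives the assertions on $\rho_x$, and Chernoff's bound gives the counts. Finally, if an empty disk as in the statement had radius larger than $r_n$, a homothety centered at $p$ would produce an empty disk centered in $K$ with radius in $(r_n,2r_n)$. This is impossible on $\Omega_n$.
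\end{proof}

\noindent In particular, on $\Omega_n$, a vertex with $\delta(x)>2r_n$ has the same neighbors in $\cP_n$ and in $n^{-1/2}\cP$, all within distance $2r_n$.

\pass Consider the processes $\Xi_{S,n}$, the measures in \eqref{eq:ergodic}, and the variables $\ind_{\Omega_n}$, $n\sum_x\rho_x^4$, $R_n(t)$ and $M_n(t)$ for $t$ a power of $2$. This countable family is tight. Every subsequence therefore has a further subsequence along which it converges in distribution. By the Skorokhod representation and transfer theorems \cite{Kal}, we may take one copy of $\cP$ for each $n$ so that this convergence is almost sure. It is enough to prove almost sure convergence in this framework, since the limit in Theorem \ref{theo:main} does not depend on the subsequence.

Let $R(t)=\lim_nR_n(t)$. By Lemma \ref{lem:edges} and Fatou's lemma, $\E R(t)\le Ct$. Hence $R(t)\to0$ almost surely when $t\to0$ along powers of $2$. Until the end of Section \ref{sec:proofmain}, we fix an outcome for which all these properties and those of Sections \ref{sec:frag} and \ref{sec:form} hold.

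\subsection{Compactness}

\pass For $u:\cP_n\to\R$, let $\bar u$ be the function on $K$ equal to $u(x)$ on $C_x$. Let $\hat u$ be the affine interpolation of $u$ on the Delaunay triangles. We say that $\{u_n\}_n$ is \textit{bounded} if $\cE_n(u_n)+\langle u_n,u_n\rangle_n$ is bounded. We write $u_n\to f$ if, in addition, $\bar u_n\to f$ in $L^2(K)$.

\begin{lem}\label{lem:compact}
Every bounded sequence has a convergent subsequence. If $u_n\to f$ and $u_n'\to f'$, then $\langle u_n,Fu_n'\rangle_n\to\int_KFff'$ for all $F\in C(K)$, and $\hat u_n\to f$ in $L^2$ on compact subsets of the interior of $K$.
\end{lem}

\begin{proof}
Let $\eta_n(p)$ be the oscillation of $\bar u_n$ on $K\cap B(p,2r_n)$. The cells meeting this convex set form a connected subgraph with at most $Cnr_n^2$ vertices, all in $B(p,3r_n)$. We apply the Cauchy-Schwarz inequality along a path in this subgraph and integrate in $p$. This gives
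\[
\int_K\eta_n^2\le Cnr_n^4\,\cE_n(u_n)\longrightarrow0 .
\]
Thus $u_n$ and $\bar u_n$ are both close, in their respective norms, to the function obtained by averaging $\bar u_n$ on each piece of $\cQ(r_n)$. For functions which are constant on these pieces, the two norms are equal up to a factor $1+o(1)$, by the definition of $\Omega_n$. It follows that $\bar u_n$ is bounded in $L^2(K)$ and that the scalar products converge. Where $\delta>2r_n$, Lemma \ref{lem:cells} shows that $\hat u_n$ is defined and $|\hat u_n-\bar u_n|\le\eta_n$. This proves the last assertion.

It remains to prove compactness. Fix $r>0$, and let $n$ be so large that $r_n\le r$. On a piece $Q\in\cQ(r)$, the Sobolev-Poincar\'e inequality for functions of bounded variation holds with a uniform constant, since $Q$ is convex with $(\diam Q)^2\le C|Q|$. Let $e^*$ be the Voronoi edge dual to $e$, let $\Delta_eu_n$ be the increment of $u_n$ along $e$, and let $\bar u_{n,Q}$ be the mean of $\bar u_n$ on $Q$. We get
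\[
\|\bar u_n-\bar u_{n,Q}\|_{L^2(Q)}^2\le C\Big(\sum_e|\Delta_eu_n|\,|e^*\cap Q|\Big)^2\le C\sum_{e^*\cap Q\neq\emptyset}(\Delta_eu_n)^2\sum_{C_x\cap Q\ne\emptyset}\rho_x^2 .
\]
The last sum has at most $Cnr^2$ terms, so it is at most $Cr(n\sum_x\rho_x^4)^{1/2}$. Each $e^*$ meets a bounded number of pieces. Summing over $Q$, we find that $\bar u_n$ is at distance $O(\sqrt r)$ from a fixed finite-dimensional space, uniformly for large $n$. The sequence is therefore relatively compact.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
If $u_n\to f$, then $f\in\cA$ and $\cE(f)\le\liminf_n\cE_n(u_n)$.
\end{prop}

\begin{proof}
By truncation and $(\ast)$, we may assume that $|u_n|\le M$. After extraction, $\cE_n(u_n)$ converges to the lower limit, and $u_n(z^{(n)})$ converges for every point $z$ of every $\Xi_S$. This defines a function $\phi$ on the ends of the intervals.

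\pass\textit{Step 1. The energies.} We first note that \eqref{eq:ergodic} remains valid with the weight $u_n$:
\begin{equation}\label{eq:weighted}
\frac1n\sum_xu_n(x)F(x)Y(\omega_x)\longrightarrow\E^0[Y]\int_KfF .
\end{equation}
Indeed, let $F'$ be continuous with $|F'|\le M$. By Lemma \ref{lem:compact}, $\langle u_n-F',u_n-F'\rangle_n\to\|f-F'\|_2^2$. Splitting according to whether $|Y|\le m$, we see that replacing $u_n$ by $F'$ causes an asymptotic error of at most
\[
\|F\|_\infty\big(m\|f-F'\|_2+2M\,\E^0[|Y|;|Y|>m]\big).
\]
This can be made arbitrarily small, which proves \eqref{eq:weighted}.

Let $b$ be a smooth vector field with compact support in the interior of $K$. For an oriented edge $(x,x')$, put $w=\sqrt n(x'-x)$ and
\[
V(x,x')=\frac{b(x)+b(x')}{2\sqrt n}\cdot\Psi(\omega_x,w),\qquad\Psi=(\Psi_1,\Psi_2),
\]
with $V=0$ if neither end is in the support of $b$. The field $V$ is antisymmetric, and it lives on edges of length at most $2r_n$. By \eqref{eq:corrector} and \eqref{eq:ergodic}, $\sum_eV^2\to\sigma^2\int|b|^2$. The first identity of \eqref{eq:corrector} and Taylor's formula give
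\[
\sum_{x'\sim x}V(x,x')=\frac1n\sum_{i,j}\partial_jb_i(x)\,\frac12\sum_{w\sim0}w_j\Psi_i(\omega_x,w)+O\Big(\frac{r_n}n\Big)\sum_{w\sim0}|w|\,|\Psi(\omega_x,w)| .
\]
Summing by parts and using \eqref{eq:weighted}, we obtain
\[
\sum_eV\Delta_eu_n=-\sum_xu_n(x)\sum_{x'\sim x}V(x,x')\longrightarrow-\sigma^2\int_Kf\operatorname{div}b .
\]
We use the inequality $(\Delta_eu_n)^2\ge2V\Delta_eu_n-V^2$ on the edges which carry $V$. For a finite set $\cI'\subset\cI$, the pairs $I^{(n)}$, $I\in\cI'$, are eventually Delaunay edges by Proposition \ref{prop:long}, and they do not carry $V$. Hence
\[
\lim_n\cE_n(u_n)\ge\sigma^2\int_K\big(-2f\operatorname{div}b-|b|^2\big)+\sum_{I\in\cI'}(\Delta_I\phi)^2 .
\]
Taking the supremum over $b$ and $\cI'$ shows that $f\in H^1(K)$ and $\sigma^2\int|\nabla f|^2+\cJ(\phi)\le\lim_n\cE_n(u_n)$.

\pass\textit{Step 2. The boundary values.} It remains to prove that $\phi^*=\tr f$ on a segment $S$. Let $S'$ be a compact interval inside $S$. Let $t$ be a power of $2$, so small that $S'\times(0,t]$ lies in the interior of $K$.

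Let $\hat\phi$ be the affine interpolation of $\phi$ on the triangles $T_I$, $I\subset S$. If $v$ is not the abscissa of a point of $\Xi_S$, the heights of the points with abscissae $a_k(v)$ and $b_k(v)$ tend to infinity. The triangles $T_I$ with $I\ni v$ therefore cover the vertical half-line above $(v,\Phi_0(v))$. Consequently, for $H>\max_{S'}\Phi_0$ and almost every $v\in S'$, Proposition \ref{prop:long}$(i)$ gives
\begin{equation}\label{eq:twolimits}
\hat u_n(v,H/n)\underset{n\to\infty}{\longrightarrow}\hat\phi(v,H),\qquad\text{while}\qquad\hat\phi(v,H)\underset{H\to\infty}{\longrightarrow}\phi^*(v).
\end{equation}

Consider a Delaunay triangle with a side longer than $t$. By Proposition \ref{prop:long}, for large $n$ this side is one of finitely many pairs $I^{(n)}$. Use the coordinates of the segment containing $I$. Either the third vertex lies below the line of $I^{(n)}$, or the triangle is $T_I^{(n)}$. In both cases, the stretched heights of the three vertices are bounded independently of $n$. If $I\not\subset S$, the triangle approaches another segment and eventually misses $S'\times[0,t]$. If $I\subset S$, it lies under the line $y=H/n$ provided that $H$ is large enough.

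So, for large $H$ and then large $n$, every triangle $T$ which meets $S'\times[H/n,t]$ has sides of length at most $t$, with midpoints in $\{\delta\le2t\}$. The variation of $\hat u_n$ along a vertical line inside $T$ is at most $\osc_T\hat u_n$. The abscissae of the vertical lines which meet $T$ form a set of length at most $\diam T$. For $y\in[t/2,t]$, it follows that
\[
\int_{S'}|\hat u_n(v,H/n)-\hat u_n(v,y)|\dd v\le\sum_T\osc_T\hat u_n\,\diam T\le2\big(\cE_n(u_n)R_n(2t)\big)^{1/2},
\]
where the integrand is taken to be $0$ if $(v,H/n)$ is outside the convex hull of $\cP_n$. We average over $y$ and let $n\to\infty$, then $H\to\infty$. By \eqref{eq:twolimits}, Lemma \ref{lem:compact} and Fatou's lemma,
\[
\int_{S'}\Big|\phi^*(v)-\frac2t\int_{t/2}^tf(v,y)\dd y\Big|\dd v\le2\big(R(2t)\lim_n\cE_n(u_n)\big)^{1/2}.
\]
Letting $t\to0$ gives $\phi^*=\tr f$ almost everywhere on $S'$.
\end{proof}

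\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $\mathcal V$ be a finite-dimensional space of smooth functions on $K$ and let $\gamma>0$. There are linear maps $f\mapsto u_n^f$ on $\mathcal V$ such that $\max_{\cP_n}|u_n^f-f|\to0$ and
\[
\limsup_n\cE_n(u_n^f)\le\cE(f)+\gamma\|f\|_2^2\qquad\text{for all }f\in\mathcal V .
\]
\end{prop}

\begin{proof}
Fix a power of two $t$, an integer $j$, and $\chi=\chi^{(j)}$. Let $\zeta:K\to[0,1]$ be smooth, equal to $0$ on $\{\delta\le2t\}$ and to $1$ on $\{\delta\ge3t\}$. We set
\[
u_n^f(x)=f(x)+n^{-1/2}\zeta(x)\,\nabla f(x)\cdot\chi(\omega_x).
\]
An edge $(x,x')$ with an end in $\{\delta\ge t/2\}$ is eventually an edge of $n^{-1/2}\cP$ of length at most $2r_n$. With $w=\sqrt n(x'-x)$, Taylor's formula gives
\[
\sqrt n\,\big(u_n^f(x')-u_n^f(x)\big)=\nabla f(x)\cdot\big(w+\zeta(x)\nabla\chi(\omega_x,w)\big)+O(r_n)(1+|w|).
\]
We write $w+\zeta\nabla\chi=(1-\zeta)w+\zeta(w+\nabla\chi)$. By \eqref{eq:corrector} and \eqref{eq:ergodic}, these edges contribute asymptotically at most
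\[
(\sigma+2/j)^2\int_K|\nabla f|^2+Ct\Lip(f)^2 .
\]
On all other edges, $u_n^f=f$. Those of length at most $t$ contribute at most $\Lip(f)^2R_n(t)$. By Proposition \ref{prop:long}$(ii)$, the longer ones contribute at most $\cJ(f)+o(1)$. Since all norms on $\mathcal V$ are equivalent, it remains to choose $j$ large and $t$ small.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{theo:main} (i) and (ii): the spectrum and the walk}\label{sec:proofmain}

\pass We work in the framework of Section \ref{sec:framework}. Fix $k$ and $\gamma>0$. By Proposition \ref{prop:density}, there is a space $\mathcal V$ of smooth functions, of dimension $k+1$, on which $\cE(f)\le(\Lambda_k+\gamma)\|f\|_2^2$. The quadratic forms $f\mapsto\cE_n(u_n^f)$ of Proposition \ref{prop:upper} are bounded on the unit sphere of $\mathcal V$, hence equicontinuous. The bound of that proposition is thus uniform on this sphere. Since $\langle u_n^f,u_n^f\rangle_n\to\|f\|_2^2$, the min-max principle gives $\limsup_n\Lambda_k^{(n)}\le\Lambda_k+2\gamma$.

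Conversely, let $u_{0,n},u_{1,n},\ldots$ be orthonormal eigenfunctions of $nL_n$. By the previous bound and Lemma \ref{lem:compact}, every subsequence has a further one along which $u_{j,n}\to f_j$ for all $j$, and the limits are orthonormal. By Proposition \ref{prop:lower},
\[
\cE\Big(\sum_{j\le k}c_jf_j\Big)\le\liminf_n\Lambda_k^{(n)}\sum_{j\le k}c_j^2
\]
along this subsequence. The min-max principle gives $\Lambda_k\le\liminf_n\Lambda_k^{(n)}$. This proves $(i)$.

\pass We also have $\cE(f_j)\le\Lambda_j$. By induction, $f_j$ minimizes the Rayleigh quotient on the orthogonal complement of $f_0,\ldots,f_{j-1}$. So $\{f_j\}_j$ is an orthonormal basis of eigenfunctions of $\cE$. Let $P_t=e^{-tnL_n}$. By stationarity, the conditional expectation in $(ii)$ equals
\[
\frac n{\#\cP_n}\big\langle1,F_1P_{t_2-t_1}F_2\cdots P_{t_m-t_{m-1}}F_m\big\rangle_n .
\]
Keeping only the first $k$ terms in the spectral expansion of $P_t$ causes an error of at most $e^{-t\Lambda_k^{(n)}}$ in operator norm. The truncated expression is a polynomial in the numbers $e^{-t\Lambda_j^{(n)}}$ and $\langle u_{i,n},F_lu_{j,n}\rangle_n$, up to factors $n/\#\cP_n$ which tend to $1$. These numbers converge by $(i)$ and Lemma \ref{lem:compact}. Since $\Lambda_k\to\infty$, we obtain $(ii)$ by letting $k\to\infty$. \hfill$\square$

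\subsection{Proof of Theorem \ref{theo:main} (iii): randomness of the limit}

\pass If $K$ is strictly convex, then $\cI$ is empty and $\cE$ is $\sigma^2$ times the Neumann form. Suppose now that $\partial K$ contains a segment $S$, with its coordinates $(v,y)$. By the min-max principle, $\Lambda_k\ge\sigma^2\mu_k$.

Assume that equality holds for some $k\ge1$. Choose $f\ne0$ in the span of the first $k+1$ eigenfunctions of $\cE$, orthogonal to the first $k$ Neumann eigenfunctions. Then
\[
\sigma^2\mu_k\|f\|_2^2\le\sigma^2\int_K|\nabla f|^2\le\cE(f)\le\Lambda_k\|f\|_2^2,
\]
and all these inequalities are equalities. So $f$ is a Neumann eigenfunction with eigenvalue $\mu_k>0$, and $\cJ(\phi)=0$. In particular, $\tr f$ is constant on each segment. Let $\kappa$ be its value on $S$.

By even reflection, $f$ is analytic up to the relative interior of $S$, with Cauchy data $(\kappa,0)$. Hence $f=\kappa\cos(\sqrt{\mu_k}\,y)$ in $K$, and $\kappa\ne0$. The Neumann condition now forces the normal to $\partial K$ to be horizontal at almost every boundary point with $y>0$ small. So $\partial K$ contains a vertical segment. The function $f$ is not constant on it, which is a contradiction. Thus $\Lambda_k>\sigma^2\mu_k$ almost surely.

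\pass For the second assertion, choose a deterministic space of smooth functions, of dimension $k+1$, on which $\sigma^2\int|\nabla f|^2\le(\sigma^2\mu_k+\gamma/2)\|f\|_2^2$. On this space $\Lip(f)\le B\|f\|_2$ for some constant $B$, so that
\[
\Lambda_k\le\sigma^2\mu_k+\frac\gamma2+B^2\sum_{I\in\cI}|I|^2 .
\]
It suffices to show that the last sum is arbitrarily small with positive probability. By Lemma \ref{lem:moments}, all but finitely many segments contribute an arbitrarily small amount in mean. By independence, we are left with a single segment $[0,L]$.

Given $\varepsilon>0$, cut $[0,L]$ into equal pieces of length at most $\varepsilon/2$. With positive probability, $\Xi_S$ has no point under the curve $h=v^2$ and has a point with $h<v^2+\varepsilon^2$ above each piece. On this event, the hull edge above an interval $[a,b]$ lies above $v^2+(v-a)(b-v)$, and no point lies below it. This forces $b-a<3\varepsilon$. Conditional on any such hull, the mean of $\sum_{I\subset S}|I|^2$ is at most $\frac{15}2\varepsilon L$ by Lemma \ref{lem:moments}. Markov's inequality completes the proof. \hfill$\square$

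\subsection{Proof of Theorem \ref{theo:population}: the population of high cells}

\pass Write the nuclei as $(\la^{1/3}v,-\la^{-1/3}h)$, where $(v,h)$ runs over a Poisson process $\Xi$ of intensity $1$ on $\R\times(0,\infty)$. The squared distance from such a nucleus to $(\la^{1/3}x,\la/s)$ equals
\[
\frac{\la^2}{s^2}+\frac{2\la^{2/3}}s\Big(\tilde h+\frac s2(x-v)^2\Big),\qquad\text{where }\ \tilde h=h+\frac s2\la^{-4/3}h^2 .
\]
Therefore $\Pi_s^{(\la)}$ is exactly the partition of Section \ref{sec:parabolas} at time $s$ for the points $(v,\tilde h)$. The section of the skeleton consists of the abscissae of the summits of the corresponding empty parabolas.

Fix $s$. We have $\tilde h\ge h$ and $\tilde h\to h$. Almost surely, each edge of $\Xi$ at time $s$ has no third point on its parabola, so it is an edge of the perturbed process for large $\la$. Hence $\Pi_s^{(\la)}$ and $\Pi_s$ eventually coincide on any bounded window. Part $(i)$ then follows from Proposition \ref{prop:frag}.

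\pass For $(ii)$ we take $s=1$. The points $(v,\tilde h)$ form a Poisson process with density $(1+2\la^{-4/3}\tilde h)^{-1/2}$. We first carry out the computation with density $1$.

Write a parabola as $h=\frac12(r^2-(v-x)^2)$. The area under it is $\frac23r^3$. If two points on it have abscissae $p<q$, their volume element is $(q-p)\,r\dd r\dd x\dd p\dd q$. The integral of $q-p$ over the ordered pairs of an interval of length $A$ is $A^3/6$. By the Mecke equation, the intensity is
\[
\int_0^\infty\frac{(2r)^3}6\,e^{-2r^3/3}\,r\dd r=\varrho .
\]

Now take two parabolas with summits at abscissae $0$ and $D$ and parameters $r_1$ and $r_2$. They cross at the abscissa $\xi=\frac D2+\frac{r_1^2-r_2^2}{2D}$. Each has an arc above the axis which is not under the other one if and only if $|r_1-r_2|<D$. These two arcs then have horizontal lengths $A_1$ and $A_2$, and the union of the regions under the parabolas has area $U$.

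If the two edges have four distinct ends, we obtain the weight $A_1^3A_2^3/36$. Otherwise they share the crossing point, which lies above the axis when $r_1+r_2>D$. With $x_1,x_2$ the abscissae of the summits and $p<\xi<q$ those of the three points, the volume element is
\[
\frac{(\xi-p)(q-\xi)}D\,r_1r_2\dd r_1\dd r_2\dd x_1\dd x_2\dd p\dd q .
\]
Integrating in $p$ and $q$ gives the weight $A_1^2A_2^2/(4D)$. This proves \eqref{eq:pair} for density $1$.

For finite $\la\ge1$, the same formulas hold with the density inserted at each point and in the void probability. This density is at most $1$ and tends to $1$. Under a parabola with parameter $r$ it is at least $(1+r^2)^{-1/2}$. Dominated convergence thus gives the limits of the intensity and of the pair-correlation function.

Finally, on $\{r_1+r_2\le D\}$ the integrand of \eqref{eq:pair} is the product of two copies of the integrand defining $\varrho$. On the complement we have $\max(r_1,r_2)>D/2$, while always $U\ge\frac23\max(r_1,r_2)^3$. Hence $\varrho_2(D)=\varrho^2+O(e^{-cD^3})$. \hfill$\square$

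\end{document}
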